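\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
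\newcommand{\ratmap}{\dashrightarrow}

\title[The $K$-condition and birational superrigidity]{The $K$-condition and birational superrigidity of singular del Pezzo fibrations of degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Grinenko's conjecture for all del Pezzo fibrations of degree $1$ over $\mbP^1$ with only $\frac12(1,1,1)$ points: birational superrigidity is equivalent to the $K$-condition.
The theorem also allows ordinary double points on any fiber, and arbitrary $cA_1$, $cA_2$ and $cA_3$ points on the fibers along which the total space is Gorenstein.
Examples show that none of the types $\frac13(1,1,2)$, $cA_4$, $cD_4$ can be added.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mbC$.
A del Pezzo fibration $X/\mbP^1$ satisfies the $K$-{\it condition} if $-K_X$ lies outside the interior of the movable cone.
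It satisfies the stronger $K^2$-{\it condition} if $(-K_X)^2$ lies outside the interior of the cone of curves.
For nonsingular fibrations of degree $1$, Pukhlikov \cite{Puk} derived birational superrigidity from the $K^2$-condition, and Grinenko \cite{Gri00,Gri01} showed that the $K$-condition is necessary and sufficient.
In degree $1$, superrigidity is the same as rigidity over the base \cite[Remark 2.4]{Oka}, so Grinenko's conjecture for the singular case reads as follows.

\begin{Conj}[Grinenko] \label{conj}
For del Pezzo fibrations of degree $1$ over $\mbP^1$, birational superrigidity is equivalent to the $K$-condition.
\end{Conj}

The strongest earlier results toward the singular case that we know of are the following two.
Okada \cite[Theorem 1.4]{Oka} proved superrigidity when $X$ has only $\frac12(1,1,1)$ points and satisfies the $K$-condition, under two further hypotheses: each fiber is anticanonically embedded as a sextic in $\mbP(1,1,2,3)$, and
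\[
(-K_X)^3 + \inf \{\, r \mid -K_X + rF \text{ is nef} \,\} \le 3/2,
\]
where $F$ is the fiber class.
He deduced the conjecture for those $X$ with only $\frac12(1,1,1)$ points that are hypersurfaces in toric $\mbP(1,1,2,3)$-bundles.
Krylov, Okada, Paemurru and Park \cite[Theorem 6.1]{KOPP} proved superrigidity when $X$ has only $cA_1$ points and satisfies the $K^2$-condition.
Our main theorem contains both results.

\begin{Thm} \label{mainthm}
Let $\pi \colon X \to \mbP^1$ be a del Pezzo fibration of degree $1$ whose singularities are as follows.
\begin{enumerate}
\item Each singular point is of type $\frac12(1,1,1)$, $cA_1$, $cA_2$ or $cA_3$.
\item A Gorenstein singular point of $X$ that lies on the same fiber as a $\frac12(1,1,1)$ point is an ordinary double point.
\end{enumerate}
Then $X/\mbP^1$ is birationally superrigid if and only if it satisfies the $K$-condition.
\end{Thm}

There is no hypothesis on $(-K_X)^3$, on an embedding of $X$ or of its fibers, or on the number of singular points.
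Condition (ii) is automatic in the following cases.

\begin{Cor}
Conjecture \ref{conj} holds for all $X$ with only $\frac12(1,1,1)$ points and ordinary double points.
It also holds for all $X$ with only $cA_n$ points, $n \le 3$.
\end{Cor}

The bound $2$ on the index and the bound $n \le 3$ are both optimal.
In particular, Conjecture \ref{conj} needs some restriction on the singularities.

\begin{Thm} \label{thm:sharp}
In each of the following cases there is a del Pezzo fibration $X/\mbP^1$ of degree $1$ which satisfies the $K$-condition and is not birationally superrigid:
the singular locus of $X$ is one $cA_4$ point; it is one $cD_4$ point; it consists of four $\frac13(1,1,2)$ points.
\end{Thm}

We do not settle the following.

\begin{Question}
Does Theorem \ref{mainthm} hold without condition (ii)?
\end{Question}

The proof starts from the Noether--Fano inequality in the form due to Pukhlikov and Corti \cite{Puk,Cor00}.
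From there we follow a different route from \cite{Oka,KOPP}.
A maximal singularity defines a valuation on the anticanonical ring of the generic fiber.
In Section \ref{sec:local} we bound this valuation by explicit weights on the generators of the ring, using the elliptic fibration given by the anticanonical pencils of the fibers.
In Section \ref{sec:global} the weights are used to modify vector bundles on $\mbP^1$, and a vanishing theorem restricts the splitting types enough to give a contradiction.
Section \ref{sec:examples} contains the examples.

Weighted changes of coordinates are the standard way to pass between models of a del Pezzo surface over a discrete valuation ring \cite{Cor96,GriG,AFK}.
The role of singular anticanonical curves in such changes is studied in \cite{Park}.
A threshold at $cA_4$ also occurs for sextic double solids \cite{Pae}.

\section{Preliminaries}

\subsection{Birational superrigidity}

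A {\it del Pezzo fibration} $\pi\colon X \to \mbP^1$ is a $3$-dimensional Mori fiber space over $\mbP^1$.
Thus $X$ is projective, $\mbQ$-factorial and terminal, $\rho(X) = 2$, and $-K_X$ is $\pi$-ample.
Its degree is $K_X^2 \cdot F$.
A birational map of Mori fiber spaces is {\it square} if it induces a birational map of the bases and an isomorphism of the generic fibers.
We call $X/\mbP^1$ {\it birationally superrigid} if all its birational maps to Mori fiber spaces are square.
The discrepancy of a prime divisor $E$ over $X$ is denoted by $a(E)$.

\begin{Prop}[{\cite[Proposition 2.7 and Lemma 2.8]{Oka}}] \label{prop:NF}
Let $X/\mbP^1$ be a del Pezzo fibration of degree $1$, and let $X \ratmap X'$ be a non-square birational map to a Mori fiber space.
Let $\mcH \subset |{-nK_X} + mF|$ be the transform of a suitable very ample system on $X'$, and assume $m \ge 0$.
Then $(X, \frac1n\mcH)$ is canonical over the generic point of $\mbP^1$.
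Moreover, there are distinct fibers $F_i$ and numbers $\lambda_i > 0$ with $\sum \lambda_i > m/n$ such that $(X, \frac1n \mcH - \lambda_i F_i)$ has a non-canonical center in $F_i$ for each $i$.
\end{Prop}

The next lemma is standard.
Its first case is the necessity of the $K$-condition \cite[Theorem 3.3]{Gri01}.

\begin{Lem} \label{lem:nonrigid}
Let $\mcH \subset |{-nK_X} + mF|$, $n>0$, be a movable system on a del Pezzo fibration $X/\mbP^1$.
Suppose that $m < 0$, or that $m = 0$ and $(X, \frac1n\mcH)$ is not canonical.
Then $X/\mbP^1$ is not birationally superrigid.
\end{Lem}

\begin{proof}
Passing to a multiple, assume $n \ge 2$.
Take a resolution $Y \to X$ on which the transform $\mcH_Y$ is free.
The divisor $K_Y + \frac1n\mcH_Y$ is not pseudoeffective.
Indeed, in the first case it pushes forward to $\frac mn F$, and in the second it is equivalent to an exceptional divisor with a negative coefficient.
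So the minimal model program for the terminal pair $(Y,\frac1n\mcH_Y)$ ends with a Mori fiber space $X'$ on whose fibers $K_{X'} + \frac1n\mcH'$ is negative.
As $K_X + \frac1n \mcH$ is trivial on the fibers of $\pi$, the map $X \ratmap X'$ is not square.
\end{proof}

We use the following known local facts, in which $D$ and $D_i$ are effective $\mbQ$-Cartier $\mbQ$-divisors.
\begin{enumerate}
\item[(F1)] If $V$ is nonsingular and $\mult_P D \le 1$, then $(V,D)$ is canonical near $P$.
\item[(F2)] If an ordinary double point of a $3$-fold $V$ is a non-canonical center of $(V,D)$, then $\ord_E D > 1$ for the exceptional divisor $E$ of its blowup \cite[Theorem 3.10]{Cor00}.
\item[(F3)] Let $\mcH$ be movable on a nonsingular surface $S$. If $(S,\lambda\mcH)$ is not klt at $P$, then $(\mcH^2)_P \ge 4/\lambda^2$ \cite[Theorem 3.1]{Cor00}.
\item[(F4)] Let $E$ be the exceptional divisor of the blowup of a $\frac12(1,1,1)$ point $P$, or of a weighted blowup of a $3$-fold hypersurface point $P$ whose equation has irreducible initial form. If $D_1,D_2,D_3$ meet properly at $P$, then $(D_1 \cdot D_2 \cdot D_3)_P \ge (E^3) \prod \ord_E D_i$. This is the weighted B\'ezout inequality.
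\end{enumerate}

\subsection{Equations of the fibers}

From now until the end of Section \ref{sec:global}, $X/\mbP^1$ satisfies (i) and (ii) of Theorem \ref{mainthm}.
For a fiber $F$ we put $\mcO_F(n) = \mcO_X(-nK_X) \otimes \mcO_F$.
This sheaf is Cohen--Macaulay \cite[Corollary 5.25]{KM}, and $\omega_F \cong \mcO_F(-1)$.
By relative Kawamata--Viehweg vanishing, for $n \ge 0$ it has no higher cohomology, all its sections lift to a neighborhood of $F$, and $h^0(\mcO_F(n)) = 1 + n(n+1)/2$.

\begin{Lem} \label{lem:fiber}
Each fiber $F$ is integral, and $\bigoplus_{n \ge 0} H^0(\mcO_F(n))$ is a free module with basis $1,w$ over a polynomial ring $\mbC[x,y,z]$, where $x,y,z,w$ have degrees $1,1,2,3$.
\end{Lem}

\begin{proof}
Since $\rho(X)=2$, we have $F = kF_0$ with $F_0$ prime.
Weil divisors on $X$ are Cartier at the Gorenstein points \cite[Lemma 5.1]{Kaw}.
In the Riemann--Roch formula \cite{Reid}, each $\frac12(1,1,1)$ point where the divisor is not Cartier contributes $-1/8$.
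Let $l$ be the number of points where $F_0$ is not Cartier, and write $\chi(D)=\chi(\mcO_X(D))$.
Then
\[
\chi(2F_0) - \chi(0) = \tfrac2k, \qquad
\chi(F_0) - \chi(0) = \tfrac1k - \tfrac l8, \qquad
\chi(F_0-K_X) - \chi(-K_X) = \tfrac2k + \tfrac l8 .
\]
So $2/k$ and $3/k$ are integers, and $k = 1$.

Let $x,y$ be a general basis of $H^0(\mcO_F(1))$, and let $C = (x=0) \subset F$.
Applying $\mathcal{H}om(-,\omega_F)$ to $0 \to \omega_F \to \mcO_F \to \mcO_C \to 0$ gives $\omega_C \cong \mcO_C$.
Suppose that $y$ vanishes on a component $C_1$ of $C$.
Since $x/y$ is nonconstant, there is a component $C_2$ on which $y$ does not vanish.
As $-2K_X$ is Cartier and $-K_X \cdot C = 1$, the curve $C = C_1 + C_2$ is reduced and $-K_X \cdot C_i = 1/2$.
Since $\omega_C$ is trivial, $\omega_{C_2}$ is the ideal of $C_1 \cap C_2$ in $\mcO_{C_2}$.
Hence the nonempty scheme $C_1 \cap C_2$ has even length $2\chi(\mcO_{C_2})$.
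But it lies in the zero scheme of $y^2|_{C_2}$, which has length $1$.
This is absurd.

Thus $x,y$ is a regular sequence, and the quotient ring by $(x,y)$ has Hilbert function $1,0,1,1,\dots$.
Its part of degree $2$ is the space of sections of the line bundle $\mcO_F(2)$ on a subscheme of length $1$ supported on $(x=y=0)$.
So a nonzero element $z$ of this part does not vanish at that point, and $x,y,z$ is a regular sequence.
The quotient by $(x,y,z)$ has one generator in degree $0$ and one in degree $3$ as a vector space.
\end{proof}

\subsection{The anticanonical algebra}

Let $\Bbbk = \mbC(\mbP^1)$ and $\mcA_n = \pi_*\mcO_X(-nK_X)$, and let $A_n$ be the generic stalk of $\mcA_n$.
Let $o \in \mbP^1$, and let $t$ be an affine coordinate vanishing at $o$.
By Lemma \ref{lem:fiber}, the $\mcO_o$-algebra $\bigoplus \mcA_{n,o}$ has generators $x,y,z,w$ with one relation
\begin{equation} \label{eq:X}
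w^2 = \Phi := \theta z^3 + f_2 z^2 + f_4 z + f_6,
\end{equation}
where $\theta \in \mcO_o$ and $f_i \in \mcO_o[x,y]$ is a form of degree $i$.
Let $Q$ be the point $(x=y=0)$ of the fiber $F_o$.
If $\theta$ is a unit, then $X$ is Gorenstein along $F_o$ and nonsingular at $Q$.
Otherwise $Q$ is the only non-Gorenstein point on $F_o$, and $\theta$ has a simple zero because $Q$ is a quotient singularity.
Rescaling $z$ and $w$, we assume $\theta \in \{1,t\}$.

The elements $Z = \theta z + f_2/3$ and $W = \theta w$ satisfy a Weierstrass equation
\begin{equation} \label{eq:W}
W^2 = Z^3 + g_4 Z + g_6, \qquad g_i \in \mcO_o[x,y].
\end{equation}
Put $\Delta = 4g_4^3 + 27 g_6^2$, $\psi_{2i} = Z^i$ and $\psi_{2i+3} = Z^iW$ for $i \ge 0$.
A nonzero $h \in A_n$ is uniquely written as
\begin{equation} \label{eq:h}
h = \sum_{i \le j,\ i \ne 1} \varphi_i \psi_i, \qquad \varphi_j \ne 0,
\end{equation}
where $\varphi_i \in \Bbbk[x,y]$ is a form of degree $n-i$.
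On the elliptic curve \eqref{eq:W} over $\Bbbk(x/y)$, the function $h/y^n$ has a pole of order $j \le n$ at the origin and no other pole.
Its divisor of zeros therefore has degree $j$.

The local generators $w$ span a line subbundle $\mcO(d)$ of $\mcA_3$, the anti-invariant part for the Bertini involution.
Let $s = \deg \mcA_1$ and $c = \deg (\mcA_2/\Sym^2\mcA_1)$, and let $\beta$ be the number of $\frac12(1,1,1)$ points of $X$.
By \eqref{eq:X} we have $3c - 2d = \beta$.
The form
\[
\omega = \frac{dt \wedge d(x/y) \wedge d(z/y^2)}{w/y^3} = \frac{dt \wedge d(x/y) \wedge d(Z/y^2)}{W/y^3}
\]
generates $\omega_X$ on $(y \ne 0)$.
The function $y\omega$ only changes sign when $x$ and $y$ are exchanged, so it is a unit of $\mcO_o$.
Hence $\omega_{\mbP^1} \otimes \mcO(s+c-d)$ is trivial.
We conclude that
\begin{equation} \label{eq:degrees}
c = d - s + 2, \qquad d = \beta + 3s - 6.
\end{equation}

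An element $h \in A_n$ is a rational section of $\mcO_X(-nK_X)$.
For a prime divisor $E$ over $X$ with center in $F_o$, define
\[
\nu_E(h) = \frac{\ord_E (\dv h) - n\, a(E)}{\ord_E t}.
\]
The numerator is the order of $h$ along $E$ as a pluri-anticanonical form, so it may be computed on any model.
With $v_E = \ord_E/\ord_E t$ we have
\begin{equation} \label{eq:nu}
\nu_E(h) = v_E(h/y^n) - na, \qquad a := \ord_E \omega/\ord_E t .
\end{equation}
We write $\nu_o$ for $\nu_{F_o}$.

Let $x,y$ be a basis of $A_1$ and let $z' \in A_2 \setminus \Sym^2 A_1$.
The monomials $x^iy^j{z'}^kw^l$ with $l \le 1$ form a $\Bbbk$-basis of $\bigoplus A_n$.
The {\it monomial norm} at $o$ with weights $\kappa_1,\dots,\kappa_4$ is
\[
\sum c_{ijkl}\, x^iy^j{z'}^kw^l \longmapsto \min \{ \ord_t c_{ijkl} + i\kappa_1 + j\kappa_2 + k\kappa_3 + l\kappa_4 \}.
\]
It is nondecreasing in each weight.
For example, $\nu_o$ is the monomial norm with zero weights in the generators of \eqref{eq:X}.

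When $x,y$ is a basis of $\mcA_{1,o}$ and $z' = Z/\theta$, we denote this norm by $[\kappa_1,\kappa_2,\kappa_3,\kappa_4]$.
We also put
\[
(\kappa_1,\kappa_2;\gamma) = [\kappa_1,\ \kappa_2,\ 2\gamma - \ord_t\theta,\ 3\gamma - \ord_t\theta],
\]
which gives $\psi_i$ the weight $i\gamma$.
Inequalities between norms are meant on every $A_n$.
Since $Z$ and $W$ are regular along $F_o$, we have $N_0 := (0,0;0) \le \nu_o$.

\section{Divisors over a fiber} \label{sec:local}

In this section we prove the following estimate, which does not use the $K$-condition.

\begin{Prop} \label{prop:local}
Let $E$ be a prime divisor over $X$ with center in $F_o$.
Then, for some basis $x,y$ of $\mcA_{1,o}$ and some $e \in \mbZ$, one of the following holds.
\begin{enumerate}
\item[(0)] $\nu_E \le \nu_o$.
\item[(I)] $\nu_E \le N := [e,-e-1,-2,0]$.
\item[(II)] $\nu_E \le N := [e,-e,-1,0]$, with strict inequality on $A_1 \setminus \{0\}$.
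If $\theta = 1$, then moreover $\nu_E(h) \le N(\varphi_j) - (n-j)$ for every $h$ as in \eqref{eq:h}.
\end{enumerate}
\end{Prop}

\subsection{First reductions}

\begin{Lem} \label{lem:easy}
We have $\nu_E \le \nu_o$ in the following cases.
\begin{enumerate}
\item The center of $E$ contains $Q$.
\item The center of $E$ is a singular point $P \ne Q$ of $F_o$, and $X$ is nonsingular or has an ordinary double point at $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $h \in A_n$ with $\nu_o(h) = 0$, and let $D = \dv h$, which is effective near $F_o$ and does not contain $F_o$.
We must show $\ord_E D \le n\,a(E)$.

(i) Let $D'$ be a general member of the pencil $\langle x,y \rangle$, so that $D \cdot F_o \cdot D' = n$.
If $\theta = 1$, this gives $\mult_Q D \le n$, and (F1) applies.
If $\theta = t$, let $E_Q \cong \mbP^2$ be the exceptional divisor of the blowup of $Q$.
Then (F4) gives $\ord_{E_Q} D \le n/2 = n\,a(E_Q)$.
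The transform of $D$ cuts a curve of degree at most $n$ on $E_Q$, so (F1) applies at each point of $E_Q$.

(ii) We may assume $x(P) = z(P) = 0$.
The system $\langle x^2,xy,z \rangle$ has finite base locus on $F_o$.
Its general member $D'$ passes through $P$, and $D \cdot F_o \cdot D' = 2n$.
It follows that $D$ has order at most $n$ along the blowup of $P$, by $\mult_P F_o \ge 2$ in the nonsingular case and by (F4) in the other.
Now use (F1) or (F2).
\end{proof}

Let $v$ be the restriction of $v_E$ to $\Bbbk(x/y)$.
It is a divisorial valuation; let $\mcO_v$ be its ring.
Choose the basis $x,y$ of $\mcA_{1,o}$ so that
\[
r := v(x/y) \ge 0
\]
is as large as possible.
From now on we set $y = 1$ when evaluating $v_E$ or $v$.
We put
\[
b = \ord_E t, \qquad \eps = 1 - 1/b.
\]
The values of $v$ lie in $\frac1b\mbZ$.

\begin{Lem} \label{lem:regular}
Let $\mcE$ be a model over $\mcO_v$ of the elliptic curve \eqref{eq:W} on which $E$ has a center, and assume that $\mcE$ is regular there.
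Then $\nu_E \le \max_\Theta \nu_\Theta$, where $\Theta$ runs over the components of the closed fiber through this center.
\end{Lem}

\begin{proof}
We may assume that the center is a closed point.
Near it, the divisor of $h \in A_n$ as a pluri-anticanonical form is at most $B + \max_\Theta \nu_\Theta(h) \cdot \dv t$, where $B$ is the closure of the divisor of zeros of $h/y^n$ on the generic fiber.
Since $B$ has degree at most $n$ over $\mcO_v$, its multiplicity is at most $n$.
The claim follows from (F1).
\end{proof}

By Lemma \ref{lem:easy} we assume that the center of $E$ does not contain $Q$.
Then $E$ has a center on $\Spec \mcO_v[z,w]/(w^2 - \Phi)$.
If $r = 0$, this scheme is regular, since $X$ has isolated singularities, and its closed fiber corresponds to $F_o$.
So (0) holds by Lemma \ref{lem:regular}.
We assume $r > 0$ from now on.
The symbol $\mult$ denotes multiplicity at the origin $t = x = 0$.

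\begin{Lem} \label{lem:cases}
Either $\mult \Delta \le 4$, or $\theta = t$ and $f_2,f_4,f_6$ all vanish at the origin.
\end{Lem}

\begin{proof}
Note first that $\mult\Delta \le 4$ whenever $g_4,g_6$ vanish at the origin and either $\mult g_4 = 1$ or $\mult g_6 \le 2$.

Let $\theta = 1$, and suppose that the curve $t=x=0$ is singular.
If it has a node, then $X$ is analytically $UV = \Delta$ there, and $\mult \Delta \le 4$ by condition (i) of Theorem \ref{mainthm}.
If it has a cusp, then $\mult g_4 = 1$ or $\mult g_6 \le 2$, because $X$ is nonsingular or of type $cA$ there.

Let $\theta = t$.
Up to a constant, $\Delta = t^2\Delta'$, where $\Delta'$ is the discriminant of the cubic $\Phi$.
If $f_2$ is a unit and $\Delta'$ is not, then $X$ is analytically $UV = \Delta'$ at the double root of $\Phi$.
So $\mult\Delta' \le 2$ by condition (ii).
If $f_2$ vanishes at the origin and $f_4$ does not, then $\mult g_4 = 1$.
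If $f_2,f_4$ vanish there and $f_6$ does not, then $\mult g_6 = 2$.
\end{proof}

\subsection{Semistable reduction}

Adjoin all roots of $t$ and extend $v_E$.
The extension of $v$ is then the Gauss valuation of a disc.
That is, there are a Puiseux polynomial $\xi$ in $t$ and a rational $R \ge r$ such that $v = v_R$, where
\[
v_\rho \Big( \sum c_i (x-\xi)^i \Big) := \min \{\ord_t c_i + i\rho\}.
\]
If $R = r$, we take $\xi = 0$.
If $R > r$, then $\ord_t\xi = r$, and $r \notin \mbZ$ by the maximality of $r$.
In particular, if $r \in \mbZ$, then $v$ is monomial in $t,x$ and takes integer values on $\Bbbk(x)$.
For $0 \le \rho \le R$ put
\begin{equation} \label{eq:alpha}
r' = \min\{r,\rho\}, \qquad \delta = \rho - r', \qquad \alpha = r' + \delta/2 .
\end{equation}
The valuation $v_{r'}$ is monomial in $t,x$.

\begin{Lem} \label{lem:base}
Let $0 \ne g \in \Bbbk[x]$ have exactly $l$ roots of order $r$ in $t$.
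\begin{enumerate}
\item $v_\rho(g) \le v_{r'}(g) + l\delta/2$.
\item If $g \in \mcO_o[x]$ and $\mu = \mult g$, then $v_\rho(g) \le \mu\alpha$ when $r' \ge 1$, and $v_\rho(g) \le \mu(1+\delta)$ when $r' < 1$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (ii) we have $v_{r'}(g) \le \mu \max\{1,r'\}$.
So we may assume $\delta > 0$, and then $r' = r$ has denominator $q \ge 2$.
A root of $g$ contributes to $v_\rho(g) - v_r(g)$ only if it has the same leading term as $\xi$, and it then contributes at most $\delta$.
Galois conjugation over $\mbC((t))$ multiplies this leading term by all $q$-th roots of unity.
Hence there are at most $l/q$ such roots, which proves (i).
The Newton polygon gives $l \min\{1,r\} \le \mu$.
Since $r \ge 1/q$, this proves (ii).
\end{proof}

Put $\ell(\rho) = \min\{v_\rho(g_4)/4,\ v_\rho(g_6)/6\}$ and $\ell = \ell(R)$.
Let $\tau = t^{1/M}$ with $M$ sufficiently divisible.
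Let $\Lambda$ be the valuation ring of $v$ in $\mbC(\tau,x)$; its uniformizer is $\tau$.
The coordinates $Z_1 = Z/t^{2\ell}$ and $W_1 = W/t^{3\ell}$ define a Weierstrass model $\mcE$ over $\Lambda$, whose closed fiber $\mcE_0$ is nonsingular or nodal.
Put $J = v(\Delta) - 12\ell$ if the center of $v_E$ on $\mcE$ is a node, and $J = 0$ otherwise.
If $J > 0$, then $2\ell = v(g_6) - v(g_4)$.
Therefore
\begin{equation} \label{eq:integral}
J > 0 \ \Longrightarrow\ 2\ell \in \tfrac1b\mbZ, \qquad\quad J>0 \text{ and } r \in \mbZ \ \Longrightarrow\ 2\ell \in \mbZ .
\end{equation}

Let $\eta \ge 0$ be the log discrepancy of $v_E$ for the log canonical pair $(\mcE,\mcE_0)$, normalized by $v_E(t)=1$.
Up to a constant,
\[
\omega = t^{1+R-\ell}\, \frac{d\tau}{\tau} \wedge d\Big(\frac{x-\xi}{t^R}\Big) \wedge \frac{dZ_1}{W_1}.
\]
The number $(\ord_E\omega + 1)/\ord_E t$ is unchanged by finite extensions.
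Hence
\begin{equation} \label{eq:a}
a = R - \ell + \eps + \eta .
\end{equation}
For $h$ as in \eqref{eq:h} put $G_\rho(h) = \min_i \{v_\rho(\varphi_i) + i\ell\}$.

\begin{Lem} \label{lem:key}
Let $h \in A_n$ be as in \eqref{eq:h}.
\begin{enumerate}
\item $v_E(h) \le G_R(h) + j(\eta + J/4)$.
\item If $0 \le \rho \le R$ and $\ell(\rho) = \ell$, then $v_E(h) \le G_\rho(h) + n\eta + n\max\{R-\rho,\ J/4\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first attach to $E$ an auxiliary valuation $u$ with $u(t)=1$.
If $J = 0$, let $u$ be the valuation of $\mcE_0$, so that $u(h) = G_R(h)$.
If $J > 0$, write $\mcE$ \'etale locally at the node as $UV = g$, where $g$ comes from the base and $v(g) = J$.
Put $s_1 = v_E(U)$ and $s_2 = v_E(V)$, so that $s_1+s_2 = J$, and take $M$ with $Ms_1 \in \mbZ$.
On the minimal resolution of $\mcE$, which is crepant, the center of $v_E$ lies on exactly one component of the closed fiber.
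Let $u$ be the valuation of that component.
It is given by
\[
u\Big(c_0 + \sum_{i>0} c_iU^i + \sum_{i>0} c_i'V^i\Big) = \min\{v(c_0),\ v(c_i) + is_1,\ v(c_i') + is_2\}.
\]

In both cases the closed fiber is nonsingular at the center of $v_E$, and it meets the horizontal divisor of zeros $B$ of $h$ with multiplicity at most $j$.
By inversion of adjunction, the sum of the fiber and $B/j$ is log canonical there (if $j=0$, then $B=0$).
Thus
\[
v_E(h) \le u(h) + j\eta .
\]
Since $G_R(h) \le G_\rho(h) + n(R-\rho)$, this proves the lemma when $J = 0$.

Let $J > 0$.
The function $h/t^{G_R(h)}$ restricts to a nonzero function on $\mcE_0$ with pole order at most $j$.
Let $i_1,i_2$ be its vanishing orders on the two branches at the node, so that $i_1 + i_2 \le j$.
The coefficients of $U^{i_1}$ and $V^{i_2}$ in $h/t^{G_R(h)}$ are units.
Hence
\[
u(h) - G_R(h) \le \min\{i_1s_1,\ i_2s_2\} \le \sqrt{i_1i_2s_1s_2} \le jJ/4 .
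\]
This proves (i), and also (ii) for $\rho = R$.

Let $\rho < R$ and $x_1 = (x-\xi)/t^\rho$.
As $\ell(\rho) = \ell$, the equation of $\mcE$ has coefficients in $\mbC[[\tau]][x_1]$.
So we may choose $U,V$ and form the expansions over $\mbC[[\tau,x_1]]$, on which $v$ is monomial with $v(x_1) = R-\rho$.
Modulo $\tau$ we have $h/t^{G_\rho(h)} \equiv x_1^k h'$, where $h'$ is nonzero on the nodal curve $\tau = x_1 = 0$.
Since $\deg\varphi_i \le n-i$, the pole order of $h'$ is at most $n-k$.
Define $i_1,i_2$ using $h'$.
The coefficients of $U^{i_1}$ and $V^{i_2}$ in $h/t^{G_\rho(h)}$ are congruent modulo $\tau$ to $x_1^k$ times a unit.
Therefore $u(h) - G_\rho(h) \le k(R-\rho) + (n-k)J/4$, which proves (ii).
\end{proof}

\subsection{The case $\mult\Delta \le 4$}

We treat one situation separately.

\begin{Lem} \label{lem:rone}
If $\mult \Delta \le 4$, $r = 1$ and $\ell > 0$, then $\nu_E \le N_0$.
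\end{Lem}

\begin{proof}
Here $v = \mult$, and \eqref{eq:W} has Kodaira type II, III or IV over $\mcO_v$.
By Lemma \ref{lem:regular} it suffices to treat a component $E$ of the closed fiber of the minimal regular model.
Then $a = b = 1$, and we must show $\ord_E h \le n$ when $N_0(h) = 0$.
For the identity component, $\ord_E h = \min \mult\varphi_i \le n$.

There are other components only if $\mult g_6 \ge 2$.
They are the components of the conic $W^2 = g_4^{(1)}Z + g_6^{(2)}$, where superscripts denote homogeneous parts in $t,x$.
We work on the family of sextics \eqref{eq:W} over $\mcO_o$.
Its closed fiber $F'$ is integral and is not contained in $D = (h=0)$.
Let $P$ be the point $t=x=Z=W=0$.

If the conic is irreducible, then $E$ is the exceptional divisor of the blowup of $P$, and $(E^3) = 2$.
Intersect $D$ and $F'$ with a general member of $\langle x^2,xy,Z\rangle$.
By (F4) we get $2n \ge 2\ord_E h$.

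Otherwise the conic is $W^2 = l^2$ for a linear form $l \ne 0$ in $t,x$.
After choosing the sign of $l$, the divisor $E$ is given by the weights $1,1,1,2$ on $t,x,Z,W-l$, and $(E^3) = 3/2$.
Homogenize $l$ to degree $3$ using $y$.
The system $\langle W-l,\ xZ,\ x^2y\rangle$ has finite base locus on $F'$ and order $2$ along $E$.
So (F4) gives $3n \ge 3\ord_E h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} when $\mult \Delta \le 4$]
The function $\ell(\cdot)$ is nonnegative, nondecreasing and concave.
Let $\rho_0 \in [0,R]$ be minimal with $\ell(\rho_0) = \ell$.

\smallskip
{\it Step 1: if $J/4 > R - \rho_0$, then} (0) {\it holds.}
Suppose that $\rho_0 > 2\ell$.
By concavity, the left derivative of $\ell(\cdot)$ at $\rho_0$ lies strictly between $0$ and $1/2$.
It equals $\max\{\frac14\deg\bar g_4,\ \frac16\deg\bar g_6\}$, where $\bar g_i$ is the reduction modulo $\tau$ of $g_i/t^{i\ell}$, viewed as a polynomial in $(x-\xi)/t^{\rho_0}$.
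Thus $\deg \bar g_4 \le 1$ and $\deg\bar g_6 \le 2$, and they are not both constant.
So $4\bar g_4^3 + 27\bar g_6^2$ is nonzero of degree at most $4$.
This gives $J \le 4(R-\rho_0)$, contrary to the assumption.

Hence $\rho_0 \le 2\ell$, and so $G_{\rho_0}(h) \le N_0(h) + 2n\ell$.
By Lemma \ref{lem:key}(ii), \eqref{eq:nu} and \eqref{eq:a},
\[
\nu_E(h) \le N_0(h) + n(3\ell + J/4 - R - \eps) = N_0(h) + n(v(\Delta)/4 - R - \eps).
\]
Lemma \ref{lem:base}(ii) and $r + \eps \ge 1$ give $v(\Delta) \le 4(R+\eps)$.
Thus $\nu_E \le N_0$.

\smallskip
We may now assume $\rho := R - J/4 \ge \rho_0$, and we use the notation \eqref{eq:alpha} for this $\rho$.
Lemma \ref{lem:key}(ii) gives $\nu_E(h) \le G_\rho(h) + n(\ell - \rho - \eps)$.
By Lemma \ref{lem:base}(i),
\begin{equation} \label{eq:weights}
\nu_E \le (\ell - \delta/2 - \eps,\ \ \ell - \alpha - \eps;\ \ 2\ell - \rho - \eps).
\end{equation}
Since $12\ell \le v_\rho(\Delta)$, Lemma \ref{lem:base}(ii) gives
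\begin{equation} \label{eq:ell}
3\ell \le \alpha \ \text{ if } r' \ge 1, \qquad 3\ell \le 1+\delta \ \text{ if } r' < 1 .
\end{equation}

\smallskip
{\it Step 2: $r \in \mbZ$.}
Here $\delta = 0$ and $\alpha = \rho$.
If $\ell = 0$, then (0) holds by \eqref{eq:weights}.
By Lemma \ref{lem:rone} we may assume $\ell > 0$ and $r \ge 2$.
Put $e = \lceil \ell \rceil$.

If $\ell < 1/2$, then $J = 0$ by \eqref{eq:integral}, so $\rho = r$ and $\nu_E \le (1,-1;-1)$.
If $\ell \ge 1/2$, then $\rho \ge 3\ell$ by \eqref{eq:ell}, so $\nu_E \le (\ell,-2\ell;-\ell)$.
Therefore (I) holds if $\ell \in \mbZ$, and otherwise $\nu_E \le N := [e,-e,-1,0]$.

Let $\ell \notin \mbZ$; we check the rest of (II).
The minimal Weierstrass model over $\mcO_v$ has Du Val singularities, and on it $\omega$ is $t^{r - \lfloor\ell\rfloor}$ times a generator of the canonical sheaf.
Thus $a \ge r - e + 1$.
Also $r \ge 2e$, because $r \ge 2$ and $r \ge 3\ell > 3(e-1)$.
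On forms in $x,y$, the valuation $\nu_E$ is monomial with weights $r - a \le e-1$ and $-a \le -e-1$.
So $\nu_E(\varphi) \le N(\varphi) - \deg\varphi$ for every form $\varphi$.
Finally, $12\ell + J \le 4r$ and \eqref{eq:a} give $\ell + \eta + J/4 \le a$.
By Lemma \ref{lem:key}(i),
\[
\nu_E(h) \le v(\varphi_j) + j(\ell + \eta + J/4) - na \le \nu_E(\varphi_j) \le N(\varphi_j) - (n-j).
\]

\smallskip
{\it Step 3: $r \notin \mbZ$ and $r' < 1$.}
We have $\eps \ge 1/2$, so the first two weights in \eqref{eq:weights} are negative by \eqref{eq:ell}.
If $\rho \ge r$, the third is at most $2/3 - r - \eps < 0$.
If $\rho < r$, then $J > 0$, $\delta = 0$ and $2\ell < 1$, so $2\ell \le \eps$ by \eqref{eq:integral}.
In both cases (0) holds.

\smallskip
{\it Step 4: $r \notin \mbZ$ and $r' \ge 1$.}
Again $\eps \ge 1/2$, and now
\[
\nu_E \le (\ell - \delta/2 - \eps,\ -2\ell - \eps;\ -\ell-\eps).
\]
If $\ell \le \eps + \delta/2$, then (0) holds.
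Otherwise put $e = \lceil \ell - \eps \rceil \ge 1$.
The third weight is less than $-1$, so (I) follows once the second weight is at most $-e-1$.
As $2\ell + \eps > 2(e-1) + 3\eps$, this is the case unless $e = 1$, $b = 2$ and $1/2 < \ell < 3/4$.

In that remaining case $J = 0$ by \eqref{eq:integral}, so $r' = r$.
From $r + \delta/2 \ge 3\ell > 3/2 + 3\delta/2$ and $r \in \frac12 + \mbZ$ we get $r \ge 5/2$.
So the second weight in \eqref{eq:weights} is less than $-2$, and (I) holds.
\end{proof}

\subsection{The case of a double anticanonical curve}

\begin{proof}[End of the proof of Proposition \ref{prop:local}]
By Lemma \ref{lem:cases} we may assume $\theta = t$ and
\[
\Phi \equiv t\,p(z) + x\,q(z) \mod (t,x)^2,
\]
where $p,q \in \mbC[z]$, $p$ is a monic cubic and $\deg q \le 2$.
The center of $E$ lies on the curve $C = (t=x=w=0)$ and does not contain $Q \in C$.
So it is a point $P$, and we may assume $z(P) = 0$.
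By Lemma \ref{lem:easy}(ii) and condition (ii) of Theorem \ref{mainthm}, we may assume that $F_o$ is nonsingular at $P$.
This means $q(0) \ne 0$.

Suppose that $r \le 1$ or $p(0) \ne 0$.
Then $\Phi/x$ (if $r<1$) or $\Phi/t$ (if $r \ge 1$) lies in $\mcO_v[z]$ and is a unit at the center of $E$.
Hence the normalization of $\Spec\mcO_v[z,w]/(w^2-\Phi)$ is regular at the center of $E$.
The components of its closed fiber have center $C$ on $X$.
So (0) holds by Lemmas \ref{lem:regular} and \ref{lem:easy}(i).

Now let $r > 1$, and let $z = 0$ be a root of $p$ of multiplicity $k \in \{1,2,3\}$.
We use \eqref{eq:alpha} with $\rho = R$, and put $x_1 = x/t$.
Then $\Phi/t$ is a monic cubic over $\mcO_o[x_1]$, congruent to $p + x_1q$ modulo $t$.
Its discriminant is $\Delta_1 = \Delta/t^6$ up to a constant.
We have $\ell_1 := \ell - 1/2 \ge 0$, with $\ell_1 > 0$ exactly when $k = 3$.

If $k = 1$, then $J = 0$.
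If $k \ge 2$, then $\Delta_1$ modulo $t$ has a zero of order $k-1$ at $x_1 = 0$, because $q(0) \ne 0$.
So $v_r(\Delta_1) \le (k-1)(r-1)$, and $\Delta_1$ has at most $k-1$ roots $x$ of order $r$.
By Lemma \ref{lem:base}(i), in all cases
\begin{equation} \label{eq:double}
12\ell_1 + J \le (k-1)(\alpha - 1).
\end{equation}
Put $\kappa = \ell + J/4$.
Lemmas \ref{lem:key}(i) and \ref{lem:base}(i) give
\[
\nu_E \le (\kappa - \eps,\ \kappa - \alpha - \eps;\ \gamma), \qquad \gamma = \kappa + \ell - R - \eps .
\]
By \eqref{eq:double} we have $\kappa \le \alpha/2$ and $\gamma \le (1-\alpha)/2 - \eps$.
Either $\alpha = r \ge 2$ or $\eps \ge 1/2$, so $\gamma \le -1/2$.
As $\theta = t$, we obtain
\[
\nu_E \le [\kappa - \eps,\ \kappa - \alpha - \eps,\ -2,\ 0].
\]

If $r \notin \mbZ$, the first two weights have sum at most $-1$.
With $e = \lceil \kappa - \eps\rceil$, we get (I) if $\kappa - \eps \in \mbZ$ and (II) otherwise.

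Let $r \in \mbZ$, so that $\alpha = r \ge 2$.
If $k \le 2$ or $J = 0$, then \eqref{eq:double} gives $\kappa \le (r+1)/4$.
If $k = 3$ and $J > 0$, then $\ell_1 \ge 1/2$ by \eqref{eq:integral}, and \eqref{eq:double} gives $\kappa \le r/2 - 1$.
Put $e = \lfloor r/2 \rfloor$.
For odd $r$ we have $\kappa \le e$, which gives (I).
For even $r$ we have $\kappa < e$, which gives (II).
\end{proof}

\section{Birational superrigidity under the $K$-condition} \label{sec:global}

\subsection{A vanishing theorem}

\begin{Prop} \label{prop:vanishing}
Suppose that $X/\mbP^1$ satisfies the $K$-condition and is not birationally superrigid.
Then there are prime divisors $E_o$ over $X$ with center in $F_o$, for $o \in \mbP^1$, with the following properties.
\begin{enumerate}
\item The set of $o$ with $E_o \ne F_o$ is finite and nonempty. For such $o$, the inequality $\nu_{E_o} \le \nu_o$ fails.
\item For some $n > 0$ there is a nonzero $\mbC$-subspace $H \subset A_n$, without fixed curve on the generic fiber, such that $\sum_o \nu_{E_o}(h) > 0$ for all nonzero $h \in H$.
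\item The rank $2$ bundle $\mathcal V$ with stalks $\{\varphi \in A_1 \mid \nu_{E_o}(\varphi) \ge 0\}$ has $H^1(\mbP^1,\mathcal V) = 0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $\mcH \subset |{-nK_X} + mF|$ as in Proposition \ref{prop:NF}; the $K$-condition gives $m \ge 0$.
Let $\sigma\colon Y \to X$ be a log resolution of $\mcH$ and of the fibers containing non-canonical centers of $(X,\frac1n\mcH)$.
The transform $\mcH_Y$ is free and big.
Put
\[
\lambda_o = \max_E \frac{\frac1n\ord_E\mcH - a(E)}{\ord_E F_o} \ge 0,
\]
where $E$ runs over the components of $\sigma^*F_o$.
Let $E_o$ attain the maximum, with $E_o = F_o$ if $\lambda_o = 0$.
The divisor
\[
\Xi = \sum_{E \subset Y} \big(a(E) - \tfrac1n\ord_E\mcH\big)E + \sum_o \lambda_o\, \sigma^*F_o
\]
is effective and contains no $E_o$.
In particular $(X, \frac1n\mcH - \sum\lambda_oF_o)$ is canonical.
So $\zeta := \sum\lambda_o - m/n$ is positive by Proposition \ref{prop:NF}.
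This proves (i).
It also proves (ii) for the space $H$ of sections defining $\mcH$, since $\sum\nu_{E_o}(h) \ge n\zeta$ on $H$.

We have $\Xi - K_Y \equiv \frac1n\mcH_Y + \zeta\sigma^*F$, which is nef and big.
Put
\[
L = -K_Y + \lceil 2\Xi \rceil = K_Y + \lceil 2(\Xi - K_Y) \rceil .
\]
Kawamata--Viehweg vanishing gives $H^1(Y,L) = 0$.
Hence $\mathcal V' = (\pi\sigma)_*\mcO_Y(L)$ has $H^1(\mbP^1,\mathcal V') = 0$.
As $\Xi$ contains no $E_o$, we have $\mathcal V' \subset \mathcal V$.
It remains to show that $\mathcal V'$ has rank $2$.

Let $S$ be a general fiber.
Since $\mcH_Y$ is nef and big, the local self-intersection numbers of $\mcH|_S$ at its base points add up to $n^2 - \mcH_Y^2 \cdot \sigma^*F < n^2$.
By (F3), the pair $(S,\frac2n\mcH|_S)$ is klt.
So for each horizontal exceptional divisor $E$, the coefficient $\lceil a(E) - \frac2n\ord_E\mcH \rceil$ of $E$ in $L + \sigma^*K_X$ is nonnegative.
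Thus $\mathcal V'$ has generic stalk $A_1$.
\end{proof}

\subsection{Modified bundles}

Suppose that for each $o \in \mbP^1$ we are given a monomial norm $N_o$ with integer weights, and that $N_o = \nu_o$ for almost all $o$.
Let $\mcB_n$ be the bundle with stalks $\{h \in A_n \mid N_o(h) \ge 0\}$.
A nonzero $h \in A_n$ spans a line subbundle of $\mcB_n$ of degree $\sum_o N_o(h)$.
We call $h$ {\it positive} if this degree is positive.
Write
\[
\mcB_1 = \mcO(a_1) \oplus \mcO(a_2) \ \text{ with } a_1 \ge a_2, \qquad \mcB_2/\Sym^2\mcB_1 = \mcO(c'),
\]
and let $\mcO(d')$ be the subbundle of $\mcB_3$ spanned by $w$.

\begin{Lem} \label{lem:global}
Assume $d' \le 0$ and one of the following conditions.
\begin{enumerate}
\item $a_2 \le 0$ and $c' \le 0$.
\item $a_1 \le 0$ and $c' \le 1$.
\end{enumerate}
Then all positive elements have a common factor of positive degree.
\end{Lem}

\begin{proof}
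Let $x,y \in A_1$ span the summands $\mcO(a_1)$, $\mcO(a_2)$.

(i) The bundle $\mcB_n/(\mcB_n \cap xA_{n-1})$ is filtered by line bundles corresponding to the monomials $y^jz^kw^l$ with $l \le 1$.
Their degrees are $ja_2 + kc' + ld' \le 0$.
So a positive element maps to zero in this bundle, that is, it is divisible by $x$.

(ii) Raising the weights keeps positive elements positive.
By doing so at one general point of $\mbP^1$, we may assume $a_1 = a_2 = d' = 0$ and $c' = 1$.
Since $H^1(\mcO(-1)) = 0$, we have $\mcB_2 = \Sym^2\mcB_1 \oplus \mcO(1)$.
Let $z$ span the last summand.
Then $\mcB_n$ is the direct sum of the line bundles spanned by the monomials $x^iy^jz^kw^l$ with $l \le 1$, and such a summand has degree $k$.
So a positive element is divisible by $z$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

The $K$-condition is necessary by Lemma \ref{lem:nonrigid}.
Suppose that it holds and that $X/\mbP^1$ is not birationally superrigid.
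Take $E_o$, $H$ and $\mathcal V$ from Proposition \ref{prop:vanishing}.
Each $E_o \ne F_o$ satisfies (I) or (II) of Proposition \ref{prop:local}; let $N_o$ be the corresponding norm.
Let $k_1$ and $k_2$ be the numbers of points of the two kinds, so that $k_1 + k_2 \ge 1$.
At the other points put $N_o = \nu_o$.

All nonzero elements of $H$ are positive, and they have no common factor.
So Lemma \ref{lem:global} cannot apply.
The weights in (I) and (II) give
\begin{equation} \label{eq:modified}
a_1 + a_2 = s - k_1, \qquad c' = c - 2k_1 - k_2, \qquad d' = d .
\end{equation}
The strict inequality in (II) gives an inclusion $\mathcal V \subset \mcB_1(-k_2)$.
Hence $H^1(\mcB_1(-k_2)) = 0$, that is,
\begin{equation} \label{eq:a2}
a_2 \ge k_2 - 1 .
\end{equation}
In particular $s \ge k_1 + 2k_2 - 2 \ge -1$.

We claim that $d \le 0$.
Otherwise \eqref{eq:degrees} gives $\deg\mcA_2 = 3s + c \ge 2s + 3 > 0$.
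Then there is a divisor $D_2 \in |{-2K_X} - lF|$ with $l > 0$ and without vertical components.
There is also the divisor $D_3 = (w=0) \in |{-3K_X} - dF|$.
It is prime and has degree $3$ on the fibers, so it is not a component of $D_2$.
After adding fibers to one of $3D_2$ and $2D_3$, we obtain a movable pencil in $|{-6K_X} - \min\{3l,2d\}F|$.
This contradicts the $K$-condition.

By \eqref{eq:degrees} we now have
\[
d' = d \le 0, \qquad c \le 2 - s, \qquad s \le 2,
\]
and $s = 2$ forces $\beta = c = d = 0$.

\smallskip
{\it Case $k_2 = 0$.}
Here $k_1 \ge 1$, so $a_1 + a_2 \le 1$ and $a_2 \le 0$.
Also $c' \le -s$.
If $s \ge 0$, then Lemma \ref{lem:global}(i) applies.
If $s = -1$, then $a_1 = a_2 = -1$ by \eqref{eq:modified} and \eqref{eq:a2}, and Lemma \ref{lem:global}(ii) applies.
Both are impossible.

\smallskip
{\it Case $k_2 \ge 1$.}
Here $a_2 \ge 0$, $s \ge 0$ and $c' \le 1-s$.
If $s = 0$, then $a_1 = 0$ and Lemma \ref{lem:global}(ii) applies.
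If $s \ge 1$ and $a_2 = 0$, then Lemma \ref{lem:global}(i) applies.
What remains is $s = 2$ and $a_1 = a_2 = 1$.

In this case $X$ is Gorenstein and $c = d = 0$.
So $Z$ and $W$ can be chosen as nowhere vanishing global sections of $\mcA_2$ and $\mcA_3$, and the expression \eqref{eq:h} for a nonzero $h \in H$ is valid at every $o$.
At every point we have
\[
\nu_{E_o}(h) \le N_o(h) \le N_o(\varphi_j\psi_j) \le N_o(\varphi_j).
\]
At a point of type (II) the last bound improves by $n-j$.
Since $\Sym^{n-j}\mcB_1$ is a sum of copies of $\mcO(n-j)$, we have $\sum_o N_o(\varphi_j) \le n-j$.
Therefore $\sum_o\nu_{E_o}(h) \le 0$, which contradicts Proposition \ref{prop:vanishing}(ii).
\qed

\section{Non-superrigid fibrations satisfying the $K$-condition} \label{sec:examples}

We prove Theorem \ref{thm:sharp}.
As in \cite{Oka}, let $P(\lambda,\mu,\nu)$ be the toric $\mbP(1,1,2,3)$-bundle over $\mbP^1$ with Cox coordinates $u,v,x,y,z,w$ of bidegrees
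\[
(1,0),\ (1,0),\ (0,1),\ (\lambda,1),\ (\mu,2),\ (\nu,3).
\]
We put $t = v/u$.
In each example, a divisor on $X$ is swept out by curves $C$ with $K_X \cdot C = 0$ and $F \cdot C = 1$.
This divisor is a fixed component of $|{-nK_X} + mF|$ whenever $m < 0$, so the $K$-condition holds.
By Lemma \ref{lem:nonrigid}, it then suffices to find a movable $\mcH \subset |{-nK_X}|$ such that $(X,\frac1n\mcH)$ is not canonical.

\subsection{A point of type $cA_4$ or $cD_4$}

Consider hypersurfaces $X$ of bidegree $(12,6)$ in $P(2,4,6)$.
Then $-K_X$ has bidegree $(2,1)$.
In the chart $u = x = 1$, give $t,y,z,w$ the degrees $1,2,4,6$.
A polynomial of degree at most $2n$ defines a section of $-nK_X$.
Let $X$ be defined by a general linear combination of
\[
w^2,\ z^3,\ y^6,\ y^5t^2,\ t^{11}
\]
together with either (a) $zw,\ y^5,\ t^5$, or (b) $y^3,\ t^6$.

The hypersurface $X$ misses the singular locus of the bundle, and its fibers are integral.
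The linear system has two base points, given by $y=z=w=0$ and $t \in \{0,\infty\}$.
The term $t^{11}$ makes $X$ nonsingular at the one with $t=\infty$.
By Bertini's theorem, the origin is the only singular point of $X$.
It is of type $cA_4$ in case (a) and $cD_4$ in case (b).

The fiber $F_\infty$ is a del Pezzo surface of degree $1$ with an $E_8$ point, so it has Picard number $1$.
As $X$ is nonsingular along $F_\infty$, for each Weil divisor $D$ some $D + kK_X$ is numerically trivial on $F_\infty$.
On a general fiber this divisor has square zero and is orthogonal to the canonical class, so it is trivial by the Hodge index theorem.
Thus $\Cl(X)$ is generated by $K_X$ and $F$, and $X/\mbP^1$ is a del Pezzo fibration of degree $1$.
The divisor $(x=0)$ is the product of $\mbP^1$ and an elliptic curve, which provides the curves $C$.

In case (a), the weights $1,1,2,3$ on $t,y,z,w$ define a divisor $E$ with $a(E) = 1$.
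Let $q$ be the part of the equation formed by the terms $zw$, $y^5$ and $t^5$.
All other terms have weight at least $6$, so $\ord_E q \ge 6$.
The pencil $\langle q, t^{10}\rangle \subset |{-5K_X}|$ is movable and has order greater than $5$ along $E$.
Compare the links from $cA_4$ points of sextic double solids in \cite{Pae}.

In case (b), the weights $1,2,2,3$ on $t,y,z,w$ define a divisor $E$ with $a(E) = 1$.
The movable pencil $\langle y,t^2\rangle \subset |{-K_X}|$ has order $2$ along $E$.

\subsection{Points of type $\frac13(1,1,2)$}

Let $X \subset P(0,0,-2)$ be a general hypersurface of bidegree $(0,6)$:
\[
p(u,v)\,w^2 + g(u,v;x,y,z)\,w + f(x,y,z) = 0 .
\]
Here $p$ is a quartic form, $g$ has degree $2$ in $u,v$ and weighted degree $3$ in $x,y,z$, and $f$ has weighted degree $6$.
The linear system is free.
So the singular points of $X$ are the four points $x=y=z=p=0$, each of type $\frac13(1,1,2)$.

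The class $-K_X$ has bidegree $(0,1)$.
Multiples of this class map the bundle birationally onto
\[
\bar P = (w_0w_2 = w_1^2) \subset \mbP(1,1,2,3,3,3), \qquad (w_0,w_1,w_2) = (u^2w,\ uvw,\ v^2w).
\]
The image $\bar X$ of $X$ is a general member of an ample free linear system on the normal $4$-fold $\bar P$.
By \cite{RS}, restriction to such a member is an isomorphism on class groups, so $\Cl(\bar X)$ has rank $1$.
The only exceptional divisor of $X \to \bar X$ is $(w=0) = \mbP^1 \times (f=0)$.
Hence $\rho(X) = 2$, and $X/\mbP^1$ is a del Pezzo fibration of degree $1$.
The exceptional divisor provides the curves $C$.

Choose $t$ so that $p$ vanishes at $t=0$, and put $u=1$.
Let $E$ be the exceptional divisor of the blowup of the singular point over $t=0$ with weights $\frac13,\frac13,\frac23$ on $x,y,z$.
Then $a(E) = 1/3$ and $\ord_E t \ge 1$.
By the equation of $X$, the section $h = p'(0)\,tw + g|_{t=0}$ of $-3K_X$ has $\ord_E h \ge 2$.
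The movable pencil $\langle h, t^2w\rangle \subset |{-3K_X}|$ therefore has order greater than $3a(E)$ along $E$.
This construction is modeled on the quadratic involutions of \cite{CPR}.
The proof of Theorem \ref{thm:sharp} is complete.
\qed

\end{document}
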